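\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dB}{\dot B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\tL}{\widetilde{L^\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\left\|#1\right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

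\begin{document}
\title[The sharp range of asymptotic instability]{The sharp range of asymptotic instability for the forced Navier--Stokes equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a small force that decays in $\dB_{p,q}^{n/p-3}(\R^n)$, $n\geq2$, necessarily generates from rest a Navier--Stokes flow that decays in $\dB_{p,q}^{n/p-1}(\R^n)$. This is so if and only if $n\geq3$ and $p<n$, which settles the cases left open by Fujii and Tsurumi. For all other indices we construct smooth flows that vanish at integer times and reach arbitrarily prescribed norms in between, while the force is arbitrarily small and decays arbitrarily fast. Unless $p=n\geq3$ and $q\leq2$, such forces can even make the flow follow a prescribed trajectory in the norm of $\dB_{\infty,\infty}^{-1}$. In the plane this holds for forces in $\dB_{1,1}^{-1}$, the smallest space of the scale. The reason is a cubic self-amplification of the flow with stream function $\sin2\theta$.
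\end{abstract}
\maketitle

\section{Introduction}

Consider a viscous incompressible fluid in $\R^n$, $n\geq2$, which starts from rest and is driven by an external force $f$:
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\Delta u+\PP\div(u\otimes u)=\PP f,& t>0,\ x\in\R^n,\\
\div u=0,& t\geq0,\ x\in\R^n,\\
u(0,x)=0,& x\in\R^n.
\end{cases}
\end{equation}
Here $u$ is the velocity and $\PP$ is the Helmholtz projection. The substitution $u\mapsto\lambda u(\lambda^2t,\lambda x)$, $f\mapsto\lambda^3f(\lambda^2t,\lambda x)$ preserves \eqref{NS}, and the Besov spaces adapted to it are $\dB_{p,q}^{n/p-1}$ for $u$ and $\dB_{p,q}^{n/p-3}$ for $f$. We call the triple $(n,p,q)$ \emph{asymptotically stable} if every sufficiently small force in $\tL(0,\infty;\dB_{p,q}^{n/p-3})$ with $\n{f(t)}_{\dB_{p,q}^{n/p-3}}\to0$ generates a flow with $\n{u(t)}_{\dB_{p,q}^{n/p-1}}\to0$ as $t\to\infty$. The purpose of this paper is to find all such triples and to describe how badly stability fails for the others.

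\subsection{Related literature}
Without a force, the Cauchy problem is well posed for small data in ${\rm BMO}^{-1}$ \cite{KT} and ill posed in $\dB_{\infty,\infty}^{-1}$ \cite{BP}. For $n\geq3$, Yamazaki \cite{Ya} treated small non-decaying forces in the weak Lebesgue space $L^{n,\infty}$.

The question above was raised by Fujii and Tsurumi \cite{FT}. They proved stability for $n\geq3$, $p<n$, $q<\infty$. Their main theorem \cite[Theorem 1.2]{FT} gives arbitrarily small decaying forces for which
\begin{equation}\label{FTosc}
\limsup_{t\to\infty}\n{u(t)}_{\dB_{p,q}^{n/p-1}}\geq c_0,\qquad \liminf_{t\to\infty}\n{u(t)}_{\dB_{p,q}^{n/p-1}}=0,
\end{equation}
with a small constant $c_0$, in three cases: $p>n\geq3$; $p=n\geq3$ with $q>2$; and $n=2$ with $q=1$. Their method gives no decay rate for these forces. The cases $p=n\geq3$, $q\leq2$ and $n=2$, $q>1$ are left open in \cite[Remark 1.3]{FT}.

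The stationary problem is closely related. Tsurumi \cite{Ts} proved that it is ill posed in the first two of these three cases, and Fujii \cite{F24} proved ill-posedness in the plane for $q=1$. For $p=n$, Li, Yu and Zhu \cite{LYZ} proved ill-posedness when $n\geq4$ and $q<n/2$, and well-posedness when $n=3,4$ and $q=2$. More recently, Fujii \cite{F26a} constructed non-decaying unforced mild solutions in the first two cases. These start from zero data and thus differ from the classical solution. In \cite{F26b} he proved non-uniqueness of small stationary solutions in $\dB_{2,q}^0(\R^2)$ for $q>1$. To our knowledge, the two open cases of \cite{FT} have not been settled.

\subsection{Main results}
We divide the triples with $n\geq2$ and $1\leq p,q\leq\infty$ into three classes:
\begin{itemize}
\item[(S)] $n\geq3$ and $p<n$;
\item[(E)] $n\geq3$, $p=n$ and $q\leq2$;
\item[(F)] all the others: $n=2$, or $p>n\geq3$, or $p=n\geq3$ and $q>2$.
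\end{itemize}
We put
\[
\cN(u):=\partial_tu-\Delta u+\PP\div(u\otimes u).
\]
A \emph{regular flow} is a divergence-free field $u\in C^\infty([0,\infty)\times\R^n)$ that vanishes near $t=0$ and has compact support in $[0,T]\times\R^n$ for each $T$. It solves \eqref{NS} with the smooth solenoidal force $f=\cN(u)$. By weak--strong uniqueness it is the only Leray--Hopf solution for this force, so none of the results below comes from non-uniqueness.

We first record what is true on the stable side. This is essentially contained in \cite{FT,Ya}.

\begin{prop}\label{prop:stab}
Let $X=\dB_{p,q}^{n/p-1}$ in case {\rm(S)} and $X=L^{n,\infty}\cap\dB_{n,\infty}^0$ in case {\rm(E)}. If $\n{f}_{\tL(0,\infty;\dB_{p,q}^{n/p-3})}$ is sufficiently small, then \eqref{NS} has a unique small mild solution, and
\[
\sup_{t>0}\n{u(t)}_X\leq C\n{f}_{\tL(0,\infty;\dB_{p,q}^{n/p-3})}.
\]
If moreover $\n{f(t)}_{\dB_{p,q}^{n/p-3}}\to0$, then $\n{u(t)}_X\to0$ as $t\to\infty$. A regular flow with such a small force coincides with this solution.
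\end{prop}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $(n,p,q)$ belong to {\rm(E)} or {\rm(F)}. Let $1\leq\tilde p,\tilde q\leq\infty$, with $\tilde q<\infty$ in case {\rm(E)}. Let $\omega:[0,\infty)\to(0,\infty)$ be non-increasing, and let $L_0,L_1,\dots$ be non-negative numbers. Then there is a regular flow $u$ whose force $f=\cN(u)$ belongs to $C([0,\infty);\dB_{p,q}^{n/p-3})$ and satisfies
\begin{equation}\label{force}
\n{f}_{\tL(t,\infty;\dB_{p,q}^{n/p-3})}\leq\omega(t)\qquad(t\geq0),
\end{equation}
while
\[
u(k)=0,\qquad \max_{k\leq t\leq k+1}\n{u(t)}_{\dB_{\tilde p,\tilde q}^{n/\tilde p-1}}=L_k\qquad(k=0,1,2,\dots).
\]
In particular, $(n,p,q)$ is asymptotically stable if and only if $n\geq3$ and $p<n$.
\end{thm}

In case (F) the whole trajectory can be prescribed. Let $\mathcal X$ be the closure in $\dB_{\infty,\infty}^{-1}$ of the space $C_{c,\sigma}^\infty$ of divergence-free test fields.

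\begin{thm}\label{thm:track}
Let $(n,p,q)$ belong to {\rm(F)}, let $\omega$ be as above, and let $v\in C([0,\infty);\mathcal X)$ with $v(0)=0$. Then there is a regular flow $u$ whose force belongs to $C([0,\infty);\dB_{p,q}^{n/p-3})$ and satisfies \eqref{force}, and
\[
\n{u(t)-v(t)}_{\dB_{\infty,\infty}^{-1}}\leq\omega(t)\qquad(t\geq0).
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item Taking $(\tilde p,\tilde q)=(p,q)$ and $L_k=c_0$ gives \eqref{FTosc} for every triple outside (S), with any $c_0>0$ and any decay rate of the force. Taking $L_k\to\infty$ gives unbounded flows.
\item For $n=2$, the force may be small in $\dB_{1,1}^{-1}$ while the flow is large in $\dB_{\infty,\infty}^{-1}$. The planar lower bound in \cite[Theorem 4.1]{FT} is in the stronger norm of $\dB_{\infty,1}^{-1}$.
\item By Proposition \ref{prop:stab}, the condition $\tilde q<\infty$ in case (E) cannot be dropped, and Theorem \ref{thm:track} is false in cases (S) and (E). Note also that $(3,3,2)$ and $(4,4,2)$ are unstable although the stationary problem is well posed there \cite{LYZ}.
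\item Our flows lie in $C([0,\infty);\dB_{p,q}^{n/p-1})$, and in $\tL(0,T;\dB_{p,q}^{n/p-1})$ for every finite $T$. Unlike \cite[Theorem 1.2]{FT}, we do not claim the latter for $T=\infty$. In case (E) that would force $u$ to decay, by Proposition \ref{prop:stab} and dominated convergence.
\end{enumerate}
\end{rem}

\subsection{Idea of the proof}
As in \cite[Appendix B]{FT}, we construct the flow and let the force be its residual. Given a flow $v$ that needs a large force $\PP\div R$, we look for a perturbation $w$, small in $\dB_{\infty,\infty}^{-1}$, that supplies the stress $R$ by itself.

For $n\geq3$, $w$ is a sum of plane waves chosen by Nash's lemma. This is one step of convex integration \cite{Na,DS}, and it is related to the convexification used in control theory \cite{AS}. For $p=n$, $q>2$ we spread the waves over many frequencies, as in \cite{Yo,Ts,F26a}. In case (E) the waves are not free: they cost $\sup_t\n{R(t)}_{L^{n/2}}^{1/2}$. We then let $v$ consist of $N$ small vortices of different sizes, which are forced at essentially different times but are all present at one instant. The cost does not depend on $N$, while the norm of $v$ grows like $N^{1/\tilde q}$. This use of time is in the spirit of Oru's counterexample to the bilinear estimate in $C([0,T];L^3)$ \cite{Or}.

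In the plane, fast waves are too expensive in $\dB_{1,1}^{-1}$, and we use a different source of stress. A point stress generates the Stokes flow with stream function $a\sin2\theta$. Its self-interaction produces $-\frac{a^2}{24}\sin4\theta$, which acts back on the first mode. As a result the amplitude varies slowly with the radius $r$:
\begin{equation}\label{cubic}
\frac{da}{d\log r}=\frac{a^3}{24}+\cdots.
\end{equation}
Since the coefficient is positive, $a\to0$ as $r\to0$. Thus an arbitrarily weak disturbance at a very small scale is seen from far away as a point stress of prescribed size. We place such sources on a fine lattice and obtain any given $R$.

Guillod \cite[Section 3.5]{Gu} showed that the third iterate of the stationary equations decays more slowly than the Stokes flow, and \eqref{cubic} can be viewed as a resummation of this effect. Amplification of the second angular mode by the fourth across many scales is the mechanism of Fujii \cite{F26b}. There the fourth mode is sustained by the force, with amplitudes in $\ell^q\setminus\ell^1$. Here it is generated by the flow, which is why we reach $p=q=1$.

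\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation and reduces Theorem \ref{thm:main} to a construction on one time interval. Sections \ref{sec:nD} and \ref{sec:2D} carry it out for $n\geq3$ and $n=2$. Proposition \ref{prop:stab} is proved in Appendix \ref{app:stab} and Theorem \ref{thm:track} in Appendix \ref{app:track}.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
Let $\Delta_jg=\varphi_j*g$, $j\in\Z$, be a homogeneous Littlewood--Paley decomposition with $\widehat{\varphi_j}=\widehat{\varphi_0}(2^{-j}\cdot)$ radial and supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. The Besov and Chemin--Lerner norms are
\[
\n{g}_{\dB_{p,q}^\sigma}=\n{2^{j\sigma}\n{\Delta_jg}_{L^p}}_{\ell^q_j},\qquad
\n{g}_{\tL(I;\dB_{p,q}^\sigma)}=\Big\|2^{j\sigma}\sup_{t\in I}\n{\Delta_jg(t)}_{L^p}\Big\|_{\ell^q_j};
\]
see \cite{BCD}. We omit $I$ when the supremum is over all times, and abbreviate
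\[
F_{p,q}:=\tL\dB_{p,q}^{n/p-3}.
\]
By Bernstein's inequality, $F_{p,q}$ and $\dB_{p,q}^{n/p-1}$ increase with $p$ and $q$. In proving Theorems \ref{thm:main} and \ref{thm:track} we may therefore assume $q<\infty$, replacing $q=\infty$ by $q=3$. Then the force of a regular flow is continuous with values in $\dB_{p,q}^{n/p-3}$ as soon as it lies in $F_{p,q}$. Indeed, each dyadic block is continuous in $L^p$, and dominated convergence applies.

For a matrix field $A$ we write $(\div A)_i=\sum_j\partial_jA_{ij}$. If $A$ is skew, then $\div A$ is divergence-free. We have
\begin{equation}\label{divA}
\n{\div A}_{\dB_{\infty,\infty}^{-1}}\leq C\n{A}_{L^\infty}.
\end{equation}
For a vector field $z$ put $(\nabla^\pm z)_{ij}=\partial_jz_i\pm\partial_iz_j$. If $\div z=0$, then $\div\nabla^\pm z=\Delta z$.

\subsection{Basic lemmas}
From now on $I$ is a bounded open time interval. A field $v$ is \emph{admissible} if it is smooth on $I\times\R^n$, divergence-free, and zero outside a ball independent of $t$. We put
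\[
\cN_v(w):=\cN(v+w)-\cN(v)=\partial_tw-\Delta w+\PP\div(v\otimes w+w\otimes v+w\otimes w),
\]
so that
\begin{equation}\label{add}
\cN_v(w+w')=\cN_v(w)+\cN_{v+w}(w').
\end{equation}
We allow all functions to depend on a passive parameter $\tau\in(0,2)$. In that case $I$ is to be read as $I\times(0,2)$ and $\sup_t$ as the supremum over $(t,\tau)$, while $\partial_t$ keeps its meaning. This changes nothing in the proofs, and we display $\tau$ only where it is used.

\begin{df}
The triple $(n,p,q)$ is \emph{absorbing} if the following holds. For every $I$, every admissible $v$, every symmetric $R\in C_c^\infty(I\times\R^n)$ and every $\eps>0$, there is a skew $A\in C_c^\infty(I\times\R^n)$ such that
\[
\n{A}_{L^\infty}\leq\eps,\qquad \n{\cN_v(\div A)+\PP\div R}_{F_{p,q}}\leq\eps .
\]
\end{df}

\begin{lemm}\label{lem:glue}
The conclusion of Theorem \ref{thm:main} holds for $(n,p,q)$ and $(\tilde p,\tilde q)$ if, for all $\eps,L>0$, there is a divergence-free $U\in C_c^\infty((0,1)\times(0,2)\times\R^n)$ with
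\begin{equation}\label{family}
\n{\cN(U)}_{F_{p,q}}\leq\eps,\qquad \sup_{t,\tau}\n{U(t,\tau)}_{\dB_{\infty,\tilde q}^{-1}}\geq L.
\end{equation}
If $(n,p,q)$ is absorbing, such fields exist for every $\tilde q$.
\end{lemm}

\begin{proof}
Put $Y=\dB_{\tilde p,\tilde q}^{n/\tilde p-1}$, so that $\dB_{1,1}^{n-1}\hookrightarrow Y\hookrightarrow\dB_{\infty,\tilde q}^{-1}$. For each $k$ choose $U_k$ as in \eqref{family}, with $\eps=2^{-k-1}\omega(k+1)$ and with $L$ so large that $\sup_{t,\tau}\n{U_k}_Y>L_k$. Since $U_k$ is smooth, compactly supported and of mean zero in $x$, it is continuous in $(t,\tau)$ with values in $\dB_{1,1}^{n-1}$. Hence $\tau\mapsto\max_t\n{U_k(t,\tau)}_Y$ is continuous. It vanishes near $\tau=0$, so it takes the value $L_k$ at some $\tau_k$. Put $u(t)=U_k(t-k,\tau_k)$ on $[k,k+1]$. The left side of \eqref{force} is at most $\sum_{k+1>t}2^{-k-1}\omega(k+1)\leq\omega(t)$. This proves the first claim.

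For the second, choose $z\in C_{c,\sigma}^\infty$ with $\n{\Delta z}_{\dB_{\infty,\infty}^{-1}}\geq L+1$, and $\vartheta\in C_c^\infty((0,1)\times(0,2))$ with $\max\vartheta=1$. For $v=\vartheta\Delta z$ we have $\cN(v)=\PP\div R$ with $R=\nabla^+(z\,\partial_t\vartheta-v)+v\otimes v$. By the absorbing property and \eqref{divA}, a field $U=v+\div A$ satisfies \eqref{family}.
\end{proof}

\begin{lemm}\label{lem:osc}
Let $b\in C_c^\infty(I\times\R^n)$, $|\xi|=1$, $2\leq p\leq\infty$ and $\sigma>-n/p'$. Put $J_\lambda=\{j:\lambda/4<2^j<4\lambda\}$. Then
\[
\sum_{j\notin J_\lambda}2^{j\sigma}\sup_t\n{\Delta_j(be^{i\lambda\xi\cdot x})}_{L^p}=O(\lambda^{-1})\qquad(\lambda\to\infty).
\]
\end{lemm}

\begin{proof}
If $j\notin J_\lambda$ and $\zeta\in\supp\widehat{\varphi_j}$, then $|\zeta-\lambda\xi|\geq\frac14\max\{\lambda,2^j\}$. By the Hausdorff--Young inequality, the $j$th term is at most $C_m2^{j(\sigma+n/p')}\max\{\lambda,2^j\}^{-m}$ for every $m$. Take $m$ large and sum.
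\end{proof}

\section{High-dimensional analysis}\label{sec:nD}

By Lemma \ref{lem:glue}, the next theorem implies Theorem \ref{thm:main} for $n\geq3$.

\begin{thm}\label{thm:nD}
Let $n\geq3$.
\begin{enumerate}
\item Every triple $(n,p,q)$ in {\rm(F)} is absorbing.
\item For $(p,q)=(n,1)$, $\tilde q<\infty$ and all $\eps,L>0$, there is a field $U$ as in Lemma \ref{lem:glue}.
\end{enumerate}
\end{thm}

\subsection{Key proposition}

\begin{prop}\label{prop:nD}
Let $n\geq3$, let $v$ be admissible, let $R\in C_c(I;L^{5/4}\cap L^n)$ be symmetric, and let $\eps>0$. Suppose that $(n,p,q)$ is in {\rm(F)} or that $(p,q)=(n,1)$. Then there is a skew $A\in C_c^\infty(I\times\R^n)$ with $\n{A}_{L^\infty}\leq\eps$ and
\[
\n{\cN_v(\div A)+\PP\div R}_{F_{p,q}}\leq
\begin{cases}
\eps&\text{in case {\rm(F)}},\\
\eps+C_n\sup_t\n{R(t)}_{L^{n/2}}^{1/2}&\text{if }(p,q)=(n,1).
\end{cases}
\]
\end{prop}

\begin{proof}
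\emph{Step 1. Decomposition of the stress.}
Since $4n/5>2$, Bernstein's inequality gives
\begin{equation}\label{sub}
\n{\PP\div H}_{F_{n,1}}\leq C\sum_j2^{-j}\sup_t\n{\Delta_jH}_{L^n}\leq C\sup_t\n{H}_{L^{5/4}\cap L^n}.
\end{equation}
Also $L^{5/4}\cap L^n\subset L^{n/2}$. By density we may thus assume $R\in C_c^\infty(I\times\R^n)$.

Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors $e_i$ together with the vectors $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\mathbf e_l\otimes\mathbf e_l$ span the symmetric matrices, and their sum is $n\,{\rm Id}$. Choose linear functionals $\Gamma_l$ with $R=\sum_l\Gamma_l(R)\mathbf e_l\otimes\mathbf e_l$ and $|\Gamma_l(R)|\leq C_0|R|$. Let $\chi\in C_c^\infty(I\times\R^n)$ equal $1$ on $\supp R$, and for $\mu>0$ put
\[
b_l=\chi\,\big(2C_0(\mu^2+|R|^2)^{1/2}-\Gamma_l(R)\big)^{1/2}\in C_c^\infty(I\times\R^n).
\]
Then $R+\sum_lb_l^2\mathbf e_l\otimes\mathbf e_l$ is a scalar matrix field, so
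\begin{equation}\label{nash}
\PP\div R+\sum_l\PP\div(b_l^2\mathbf e_l\otimes\mathbf e_l)=0.
\end{equation}
For small $\mu$ we also have $\sup_t\n{b_l}_{L^n}\leq C_n\sup_t\n{R}_{L^{n/2}}^{1/2}+\eps$.

\emph{Step 2. One wave.}
Let $b\in C_c^\infty(I\times\R^n)$ and let $\mathbf e\perp\xi$ be unit vectors. Put
\[
A_\lambda=\sqrt2\,\lambda^{-1}b\sin(\lambda\xi\cdot x)(\mathbf e\otimes\xi-\xi\otimes\mathbf e),\qquad w_\lambda=\div A_\lambda.
\]
Then $w_\lambda=\sqrt2\,b\,\mathbf e\cos(\lambda\xi\cdot x)+\lambda^{-1}b'\sin(\lambda\xi\cdot x)$ with a fixed field $b'\in C_c^\infty$. For any admissible $v$ we have
\[
\cN_v(w_\lambda)=\PP\div(b^2\mathbf e\otimes\mathbf e)-\Delta w_\lambda+\PP\div H_\lambda,
\]
where
\[
H_\lambda=\partial_tA_\lambda+v\otimes w_\lambda+w_\lambda\otimes v+w_\lambda\otimes w_\lambda-b^2\mathbf e\otimes\mathbf e.
\]
This is a finite sum of terms $\lambda^{-m}c\,e^{i\nu\lambda\xi\cdot x}$, where $c\in C_c^\infty$ is independent of $\lambda$, $m\geq0$, $\nu\in\Z$, and $(m,\nu)\neq(0,0)$. Use \eqref{sub} when $\nu=0$. When $\nu\neq0$, use Lemma \ref{lem:osc} with $p=n$ and $\sigma=-1$, and note that the remaining blocks carry the factor $2^{-j}\sim\lambda^{-1}$. We obtain $\n{\PP\div H_\lambda}_{F_{n,1}}=O(\lambda^{-1})$.

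Next put $x_j=2^{j(n/p-1)}\sup_t\n{\Delta_jw_\lambda}_{L^p}$. Lemma \ref{lem:osc} and Young's inequality give
\begin{equation}\label{blocks}
\sum_{j\notin J_\lambda}x_j=O(\lambda^{-1}),\qquad x_j\leq C_n\lambda^{n/p-1}\sup_t\n{b}_{L^p}+O(\lambda^{-1})\quad(j\in J_\lambda).
\end{equation}

\emph{Step 3. Superposition.}
Fix an integer $K\geq1$. Apply Step 2 successively $K$ times for each $l$, with $b=b_l/\sqrt K$ and $\mathbf e=\mathbf e_l$, each time adding the previous waves to $v$. Choose the frequencies $\lambda_1<\dots<\lambda_{dK}$ one after another, so large that the sets $J_{\lambda_m}$ are disjoint and that the norms $\n{A_{\lambda_m}}_{L^\infty}$ and all the $O(\lambda_m^{-1})$ terms have sum at most $\eps$. Let $A=\sum_mA_{\lambda_m}$ and $w=\div A$. By \eqref{add}, \eqref{nash} and \eqref{blocks},
\begin{align*}
\n{\cN_v(w)+\PP\div R}_{F_{p,q}}&\leq C_n\n{w}_{\tL\dB_{p,q}^{n/p-1}}+C_n\eps\\
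&\leq C_nK^{1/q-1/2}\lambda_1^{n/p-1}\max_l\sup_t\n{b_l}_{L^p}+C_n\eps .
\end{align*}
If $p>n$, take $K=1$ and $\lambda_1$ large. If $p=n$ and $q>2$, take $K$ large. If $(p,q)=(n,1)$, take $K=1$. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nD}}
Part (1) is contained in Proposition \ref{prop:nD}. We prove (2).

For a divergence-free field $g$ put $\mathcal Sg=\nabla^+\Delta^{-1}g$. This matrix is symmetric and $\div\mathcal Sg=g$. The operator $\mathcal S\PP\div$ is a Fourier multiplier that is smooth away from the origin and homogeneous of degree zero, so it is bounded on $L^m$ for $1<m<\infty$. The norm $|g|_*:=\n{\mathcal Sg}_{L^{n/2}}$ is invariant under translations and under $g\mapsto\lambda^3g(\lambda\,\cdot)$.

\emph{Step 1. A vortex that is almost unforced at one instant.}
Fix $V=\div A_0$, where $A_0\in C_c^\infty(\R^n)$ is skew and $c_1:=\n{\Delta_0V}_{L^\infty}>0$. Let $0<\delta\leq1$ and $N\geq1$. The constants below do not depend on $\delta$ or $N$.

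The field $z_*=\PP\div(V\otimes V)$ equals $\div A_*$, where $A_*=\nabla^-\Delta^{-1}z_*$ is skew and lies in $W^{2,n/2}$. Choose a skew $A_1\in C_c^\infty$ with $\n{A_1-A_*}_{W^{2,n/2}}\leq1/N$, and put $z=\div A_1$. By the Sobolev inequality,
\[
\n{A_1}_{W^{2,n/2}}+\n{z}_{L^n}\leq C,\qquad |z-z_*|_*\leq C/N.
\]
Let $\chi\in C_c^\infty((-1,1))$ be a fixed function equal to $1$ near $0$. Let $\gamma\in C_c^\infty((0,2))$ satisfy $0\leq\gamma\leq\delta=\gamma(1)$. Define
\[
W(t,\tau,x)=\chi(t)\big\{\gamma(\tau)V+t\,\big(\gamma(\tau)\Delta V-\gamma(\tau)^2z\big)\big\}.
\]
Then $W=\div B$ with $B\in C_c^\infty$, and $\cN(W)|_{t=0}=\gamma^2(z_*-z)$. Moreover,
\[
\partial_t\cN(W)=\PP\div\big(\partial_t^2B-\nabla\partial_tW+\partial_t(W\otimes W)\big),
\]
and the matrix on the right has $L^{n/2}$ norm at most $C\delta$. Hence
\begin{equation}\label{onebump}
|\cN(W)(t,\tau)|_*\leq C\delta\,(|t|+N^{-1})\,\mathbf 1_{\{|t|<1\}}.
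\end{equation}

\emph{Step 2. Many scales.}
Put
\[
v(t,\tau,x)=\sum_{j=1}^N2^jW\big(4^j(t-\tfrac12),\tau,2^j(x-y_j)\big).
\]
Choose the points $y_j$ so far apart that the summands have disjoint supports and
\begin{equation}\label{lower}
2^{-j}\n{\Delta_jv(\tfrac12,1)}_{L^\infty}\geq c_1\delta/2\qquad(1\leq j\leq N).
\end{equation}
This is possible because the $j$th summand alone gives $c_1\delta$, and $\Delta_j$ of every summand tends to zero at infinity. Since the supports are disjoint, $\cN$ is additive on the summands, and \eqref{onebump} yields
\[
|\cN(v)(t,\tau)|_*\leq C\delta\sum_{1\leq j\leq N,\ 4^j|t-1/2|<1}\big(4^j|t-\tfrac12|+N^{-1}\big)\leq C\delta.
\]
The force $\cN(v)$ has the form $\PP\div H$ with $H\in C_c^\infty$. We may therefore apply Proposition \ref{prop:nD} on $(0,1)$ with $R=\mathcal S\cN(v)$. It gives $U=v+\div A$ with $\n{\cN(U)}_{F_{n,1}}\leq C\delta^{1/2}$ and with $\n{A}_{L^\infty}$ as small as we like. By \eqref{divA}, we can arrange that $U$ satisfies \eqref{lower} with $c_1\delta/4$ on the right. Then
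\[
\n{U(\tfrac12,1)}_{\dB_{\infty,\tilde q}^{-1}}\geq c_1\delta N^{1/\tilde q}/4 .
\]
Taking first $\delta$ small and then $N$ large gives \eqref{family}.\qed

\section{Two-dimensional analysis}\label{sec:2D}

Since $F_{1,1}\hookrightarrow F_{p,q}$, the next theorem and Lemma \ref{lem:glue} imply Theorem \ref{thm:main} for $n=2$.

\begin{thm}\label{thm:2D}
The triple $(2,1,1)$ is absorbing.
\end{thm}

We write $\nabla^\perp=(-\partial_2,\partial_1)$ and use polar coordinates $(r,\theta)$. The field $\nabla^\perp\psi$ equals $\div A$, where $A$ is skew with $A_{21}=\psi$. We have
\[
\curl\cN(\nabla^\perp\psi)=\Delta\partial_t\psi+\cE(\psi),\qquad \cE(\psi):=-\Delta^2\psi+\nabla^\perp\psi\cdot\nabla\Delta\psi .
\]
For symmetric $R$,
\begin{equation}\label{curldiv}
\curl\div R=\partial_1\partial_2(R_{22}-R_{11})+(\partial_1^2-\partial_2^2)R_{12}.
\end{equation}
A function is \emph{doubly odd} if it is odd in $x_1$ and odd in $x_2$. The operator $\cE$ preserves this class. A compactly supported doubly odd function $g$ has vanishing moments of order at most two, except possibly $\int x_1x_2\,g\,dx$.

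\subsection{Key proposition}
We measure errors in the inhomogeneous norm
\[
\n{g}_Z:=\sup_t\n{S_0g}_{L^1}+\sum_{j\geq0}4^{-j}\sup_t\n{\Delta_jg}_{L^1},\qquad S_0=1-\sum_{j\geq0}\Delta_j .
\]
Fix a smooth function $\chi_0(r)$ equal to $1$ for $r\leq1/8$ and to $0$ for $r\geq1/4$. The fundamental solution of $\Delta^2$ is $(8\pi)^{-1}r^2\log r$, and $\partial_1\partial_2(r^2\log r)=\sin2\theta$. Hence
\begin{equation}\label{G}
\Delta^2(\chi_0\sin2\theta)=8\pi\,\partial_1\partial_2\delta_0-G,
\end{equation}
where $\delta_0$ is the Dirac mass and $G$ is smooth, doubly odd, and supported in $\{1/8\leq r\leq1/4\}$. The following proposition says that a smooth flow can imitate the singular flow $\alpha(t)\chi_0(r/h)\sin2\theta$ without the point force that \eqref{G} would require.

\begin{prop}\label{prop:2D}
Let $I'\subset I$ be compact and let $K\geq1$. There are $C,h_0>0$ and a compact set $I''\subset I$ with the following property. If $0<h<h_0$ and $\alpha\in C^\infty(I)$ is supported in $I'$, with $|\alpha|+|\partial_t\alpha|\leq Kh^2$, then there is a smooth doubly odd $\psi$, supported in $I''\times\{r\leq h/4\}$, such that
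\begin{gather}
|\nabla^l\psi|\leq Ch^2r^{-l}\quad(0\leq l\leq3),\qquad \n{\nabla\psi}_{L^2_x}+\n{\nabla\partial_t\psi}_{L^2_x}\leq Ch^{-6},\label{cell1}\\
\n{\Delta\partial_t\psi+\cE(\psi)-\alpha h^{-4}G(x/h)}_Z\leq Ch^3\log(1/h).\label{cell2}
\end{gather}
\end{prop}

The proof uses three lemmas. All moment conditions in them are required at every time.

\begin{lemm}\label{lem:Z}
\begin{enumerate}
\item Let $g$ be supported in a ball of radius $\rho\leq1$, with $|g|\leq\kappa\rho^{-4}$. If its moments of order at most one vanish, then $\n{g}_Z\leq C\kappa\log(e/\rho)$. If those of order two also vanish, then $\n{g}_Z\leq C\kappa$.
\item Let $H$ be smooth and supported in $\{|x-x_0|\leq Kh\}$, with $|\nabla^lH|\leq Kh^2|x-x_0|^{-1-l}$ for $l\leq2$. Then $\n{\nabla^2H}_Z\leq C_Kh^3\log(1/h)$ for small $h$.
\item Let $g$ be smooth and supported in $\{|x|\leq\Lambda\}$, $\Lambda\geq1$. Its moments of order at most two are bounded by $C_\Lambda\n{g}_Z$. If they vanish and $g=\curl f$ with $\div f=0$, then $\n{f}_{F_{1,1}}\leq C_\Lambda\n{g}_Z$.
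\end{enumerate}
\end{lemm}

\begin{proof}
(1) Suppose that the moments of order at most $m$ vanish. Taylor expansion of the kernel gives
\[
\n{\Delta_jg}_{L^1}\leq C\kappa\rho^{-2}\min\{1,(2^j\rho)^{m+1}\},
\]
and $S_0g$ obeys the same bound with $j=0$. Multiply by $4^{-j}$ and sum.

(2) Split $H=\sum_iH_i$ by a smooth partition of unity into pieces supported where $|x-x_0|\sim\rho_i=2^{-i}Kh$, $i\geq0$. Then $|\nabla^2H_i|\leq Ch^2\rho_i\cdot\rho_i^{-4}$. By (1), $\n{\nabla^2H_i}_Z\leq Ch^2\rho_i\log(e/\rho_i)$, and we sum over $i$.

(3) Decomposing $g$ into dyadic blocks gives $|\int g\phi\,dx|\leq C\n{g}_Z\n{\phi}_{C^2(\R^2)}$. After inserting a cut-off, this becomes
\[
\Big|\int g\phi\,dx\Big|\leq C_\Lambda\n{g}_Z\n{\phi}_{C^2(\{|y|\leq2\Lambda\})},
\]
which bounds the moments. If they vanish, take for $\phi(y)$ the function $\varphi_j(x-y)$ minus its Taylor polynomial of degree two at $y=0$. Integrating in $x$, we get $\n{\Delta_jg}_{L^1}\leq C_\Lambda2^{3j}\n{g}_Z$ for $j<0$. Finally, $f=\nabla^\perp\Delta^{-1}g$, so $2^{-j}\n{\Delta_jf}_{L^1}\leq C4^{-j}\n{\Delta_jg}_{L^1}$.
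\end{proof}

The second lemma produces a prescribed moment of size $\kappa^2$ from a flow of size $\kappa$.

\begin{lemm}\label{lem:seed}
Let $I'\subset I$ be compact and let $\chi\in C_c^\infty(I)$ equal $1$ on $I'$. Let $0<\rho,\kappa\leq1$, and let $m\in C^\infty(I)$ be supported in $I'$ with $|m|\leq K\kappa^2$. Then there is a smooth doubly odd $\phi$, supported in $\supp\chi\times\{r<\rho\}$, such that
\[
\int x_1x_2\,\cE(\phi)\,dx=m(t)
\]
and, for $l\leq4$,
\[
|\nabla^l\phi|\leq C\kappa\rho^{-l},\qquad |\nabla^l\partial_t\phi|\leq C\big(1+\kappa^{-1}\sup|\partial_tm|\big)\rho^{-l}.
\]
The constant $C$ depends only on $K$ and $\chi$.
\end{lemm}

\begin{proof}
Put $s=\log(r/\rho)$. For compactly supported $\phi$, integration by parts gives
\begin{align*}
\int x_1x_2\,\cE(\phi)\,dx&=\int\big((\partial_1\phi)^2-(\partial_2\phi)^2\big)dx\\
&=\iint\big(\cos2\theta\,(\phi_s^2-\phi_\theta^2)-2\sin2\theta\,\phi_s\phi_\theta\big)\,ds\,d\theta .
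\end{align*}
Fix $0\neq\eta\in C_c^\infty((-1,0))$. For $\phi=\eta(s)(a_2\sin2\theta+a_4\sin4\theta)$, the last integral equals $c_*a_2a_4$, where
\[
c_*=\pi\int\big((\eta')^2-8\eta^2\big)ds .
\]
By Wirtinger's inequality and $\pi^2>8$, we have $c_*>0$. Take $a_4=\kappa\chi(t)$ and $a_2=m(t)/(c_*\kappa)$.
\end{proof}

The third lemma is the precise form of \eqref{cubic}. Let $\mathcal T$ be the space of finite linear combinations of $\sin2l\theta$, $l\geq1$. Its elements are doubly odd.

\begin{lemm}\label{lem:profile}
For each $M\geq3$ there are $\Psi_k\in\mathcal T$ and $c_k\in\R$ such that the polynomials
\[
\Psi(a,\theta)=a\sin2\theta-\frac{a^2}{24}\sin4\theta+\sum_{k=3}^Ma^k\Psi_k(\theta),\qquad \beta(a)=\frac{a^3}{24}+\sum_{k=4}^Mc_ka^k
\]
have the following property. If $h>0$, $a'(s)=\beta(a(s))$ and $|a|\leq1$, then $\psi=\Psi(a(\log(r/h)),\theta)$ satisfies
\[
|\cE(\psi)|\leq C_M|a|^{M+1}r^{-4}.
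\]
\end{lemm}

\begin{proof}
We use the usual recursion for a formal center manifold. On functions of $(a,\theta)$, the derivative $r\partial_r$ acts as $D=\beta(a)\partial_a$. Put $\Omega=(D^2+\partial_\theta^2)\Psi$. Then $\Delta\psi=r^{-2}\Omega$ and $\cE(\psi)=r^{-4}E$, where
\[
E=-\big((D-2)^2+\partial_\theta^2\big)\Omega+(D\Psi)\,\Omega_\theta-\Psi_\theta\,(D-2)\Omega .
\]
This is a polynomial in $a$ with coefficients in $\mathcal T$. We must make it $O(a^{M+1})$.

Start with $\beta=0$ and $\Psi=a\sin2\theta-\frac{a^2}{24}\sin4\theta$. Then $E=-\mathcal L\Psi+\partial_\theta(\Psi_\theta^2)$, where $\mathcal L=(4+\partial_\theta^2)\partial_\theta^2$ multiplies $\sin m\theta$ by $m^2(m^2-4)$. We compute
\[
-\mathcal L\Psi=8a^2\sin4\theta,\qquad \Psi_\theta^2=2a^2(1+\cos4\theta)-\frac{a^3}3(\cos2\theta+\cos6\theta)+O(a^4).
\]
Therefore
\begin{equation}\label{third}
E=a^3\Big(\frac23\sin2\theta+2\sin6\theta\Big)+O(a^4).
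\end{equation}

Now let $k\geq3$, and add $a^k\Psi_k$ to $\Psi$ and $c_ka^k$ to $\beta$. The operator $D$ raises the order of vanishing in $a$ by at least two. On the mode $\sin2\theta$, the linear part of $E$ is $-(D^2-4D)(D^2-4)=-16D+O(D^2)$. The quadratic part of $E$ changes only by $O(a^{k+1})$. Hence $E$ changes by
\[
-a^k\big(\mathcal L\Psi_k+16c_k\sin2\theta\big)+O(a^{k+1}).
\]
The map $(\Psi_k,c_k)\mapsto\mathcal L\Psi_k+16c_k\sin2\theta$ is onto $\mathcal T$, so the coefficients of $a^3,\dots,a^M$ can be removed in turn. By \eqref{third}, $c_3=\frac1{16}\cdot\frac23=\frac1{24}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2D}]
Take $\Psi$ and $\beta$ from Lemma \ref{lem:profile} with $M=17$, and put
\[
\delta=h^2,\qquad N=\delta^{-8},\qquad \rho=he^{-N}.
\]

\emph{Step 1. The amplitude.}
Near $a=0$ we have $a\beta(a)\geq a^4/48$ and $\beta'(a)\geq0$. For small $h$, the solution $a=a(s;t)$ of $\partial_sa=\beta(a)$ with $a(0;t)=\alpha(t)$ therefore exists for all $s\leq0$. It is smooth, and it vanishes when $\alpha(t)=0$. Otherwise $\partial_s(a^{-2})\leq-1/24$. Also $\partial_ta=\partial_t\alpha\,\exp\big(-\int_s^0\beta'(a)\big)$. Thus
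\begin{equation}\label{amp}
|a|+|\partial_ta|\leq C\delta\quad(s\leq0),\qquad |a|\leq(24/N)^{1/2}\leq C\delta^4\quad(s\leq-N).
\end{equation}
Define
\[
\psi^0(t,x)=\chi_0(r/h)\big(1-\chi_0(r/\rho)\big)\Psi\big(a(\log(r/h);t),\theta\big).
\]
It is smooth, doubly odd, and supported in $\{\rho/8\leq r\leq h/4\}$. Every derivative of $\Psi(a,\theta)$ in $s$ and $\theta$ is a polynomial in $a$ without constant term. Hence, for $l\leq4$,
\begin{equation}\label{psi0}
|\nabla^l\psi^0|\leq C|a|r^{-l},\qquad |\nabla^l\partial_t\psi^0|\leq C\delta r^{-l}.
\end{equation}

\emph{Step 2. The core.}
Put
\[
m(t)=-\int_{r\leq\rho/4}x_1x_2\,\cE(\psi^0)\,dx .
\]
In this region $s\leq-N$, so \eqref{amp} and \eqref{psi0} give
\[
|\cE(\psi^0)|\leq C\delta^4\rho^{-4},\qquad |m|\leq C\delta^4,\qquad |\partial_tm|\leq C\delta .
\]
Let $\phi$ be given by Lemma \ref{lem:seed} for this $m$, with $\kappa=\delta^2$ and radius $\rho/8$. Put $\psi=\psi^0+\phi$ and $I''=\supp\chi$. The two summands have disjoint supports, and
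\[
|\nabla^l\phi|\leq C\delta^2\rho^{-l},\qquad |\nabla^l\partial_t\phi|\leq C\delta^{-1}\rho^{-l}.
\]
With \eqref{psi0} this gives the pointwise bounds in \eqref{cell1}, and also
\[
\n{\nabla\psi}_{L^2_x}^2+\n{\nabla\partial_t\psi}_{L^2_x}^2\leq C(\delta^2N+\delta^{-2})\leq Ch^{-12}.
\]
Since $\rho\leq\delta^2$, we have $|\nabla^l\partial_t\psi|\leq Ch^2r^{-1-l}$ for $l\leq2$. By Lemma \ref{lem:Z}(2), $\n{\Delta\partial_t\psi}_Z\leq Ch^3\log(1/h)$.

\emph{Step 3. The stationary error.}
Let $g=\cE(\psi)-\alpha h^{-4}G(x/h)$. Its restriction to any disc or annulus centered at the origin is doubly odd, so Lemma \ref{lem:Z}(1) applies to each of the following pieces.
\begin{itemize}
\item On $r\leq\rho/4$ we have $|g|\leq C\delta^2\rho^{-4}$. By the choice of $m$, all moments of order at most two vanish. This piece contributes $C\delta^2$ to $\n{g}_Z$.
\item On $\rho/4<r\leq h/8$, Lemma \ref{lem:profile} gives $|g|\leq C\delta^{18}r^{-4}$. The region consists of at most $CN$ dyadic annuli, on each of which $\log(e/r)\leq CN$. It contributes $C\delta^{18}N^2=C\delta^2$.
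\item On $h/8<r\leq h/4$ we have $a=\alpha+O(\delta^3)$ and $\partial_sa=O(\delta^3)$. The derivatives of order $l\leq4$ of $\psi-\alpha\chi_0(r/h)\sin2\theta$ are therefore $O(\delta^2h^{-l})$. By \eqref{G}, $|g|\leq C\delta^2h^{-4}$. This piece contributes $C\delta^2\log(1/h)$.
\end{itemize}
Since $\delta^2=h^4$, we obtain \eqref{cell2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2D}}
Split $R$ into its diagonal and off-diagonal parts. The latter is diagonal in coordinates rotated by $\pi/4$. By \eqref{add} and rotation invariance, it suffices to treat diagonal $R$. Then \eqref{curldiv} gives $\curl\div R=\partial_1\partial_2\varrho$ with $\varrho\in C_c^\infty(I\times\R^2)$. In what follows $h\to0$, and constants may depend on $v$ and $\varrho$ but not on $h$.

\emph{Step 1. A smooth corrector.}
Let $\Gamma$ be a $\Z^2$-periodic solution of $\Delta^2\Gamma=\sum_{k\in\Z^2}\delta_k-1$. It is smooth away from $\Z^2$. Let $0\leq\zeta\in C_c^\infty(\R^2)$ equal $1$ near $0$ and satisfy $\sum_k\zeta(\cdot-k)=1$. Then $\zeta$ vanishes near the other lattice points, so $\Delta^2(\zeta\Gamma)=\delta_0-b$ with $b\in C_c^\infty(\R^2)$. Periodizing this identity gives
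\[
\sum_{k\in\Z^2}b(\cdot-k)=1 .
\]
Put $\Theta=8\pi\,\partial_1\partial_2(\zeta\Gamma)-\chi_0\sin2\theta$. By \eqref{G},
\begin{equation}\label{Theta}
-\Delta^2\Theta+G=8\pi\,\partial_1\partial_2b .
\end{equation}
By elliptic regularity $\Theta\in C_c^\infty(\R^2)$, and clearly $\int\Theta\,dx=0$.

\emph{Step 2. The lattice of sources.}
For $k\in\Z^2$ put
\[
\alpha_k(t)=-\frac{h^2}{8\pi}\varrho(t,hk).
\]
Only $O(h^{-2})$ of these are non-zero. For each of those, let $\psi_k$ be the function given by Proposition \ref{prop:2D}, translated to the center $hk$. The $\psi_k$ have disjoint supports. Define
\[
\psi_k^c=\alpha_k\Theta(x/h-k),\qquad \psi=\sum_k(\psi_k+\psi_k^c),
\]
and let $w_k$, $w_k^c$, $w$ be $\nabla^\perp$ of $\psi_k$, $\psi_k^c$, $\psi$. Put $w^c=\sum_kw_k^c$. The supports of the $\psi_k^c$ have bounded overlap. Hence, for $l\leq2$,
\begin{equation}\label{wbounds}
|\psi|\leq Ch^2,\qquad |\nabla^lw_k^c|+|\nabla^lw^c|\leq Ch^{1-l},\qquad |\nabla^lw_k|\leq Ch^2|x-hk|^{-1-l}.
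\end{equation}
Moreover $\int\psi\,dx=0$.

Let $g=\curl\cN_v(w)+\partial_1\partial_2\varrho$. By \eqref{Theta},
\[
-\Delta^2\psi_k^c+\alpha_kh^{-4}G(x/h-k)=-\partial_1\partial_2\big[\varrho(t,hk)\,b(x/h-k)\big].
\]
Using $\sum_kb(\cdot-k)=1$, we obtain
\begin{align*}
g={}&\sum_k\Big\{\Delta\partial_t\psi_k+\cE(\psi_k)-\alpha_kh^{-4}G(x/h-k)\Big\}\\
&+\sum_k\Delta\partial_t\psi_k^c+\sum_k\partial_1\partial_2\Big[\big(\varrho(t,x)-\varrho(t,hk)\big)b(x/h-k)\Big]\\
&+\sum_k\curl\div\Big[(v+w^c)\otimes w_k+w_k\otimes(v+w^c)+(v+w^c)\otimes w_k^c+w_k^c\otimes v\Big].
\end{align*}
Each sum has $O(h^{-2})$ non-zero terms. Those in the first line are estimated by \eqref{cell2}. By \eqref{wbounds}, the functions $\partial_t\psi_k^c$ and the expressions in square brackets satisfy the hypothesis of Lemma \ref{lem:Z}(2) with $x_0=hk$. Consequently
\begin{equation}\label{gZ}
\n{g}_Z\leq Ch\log(1/h).
\end{equation}

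\emph{Step 3. Removal of the moments.}
It remains to control the low frequencies. The function $g$ is supported in a compact subset of $I\times\R^2$ that does not depend on $h$, and
\[
g=\Delta\partial_t\psi-\Delta^2\psi+\curl\div(v\otimes w+w\otimes v+w\otimes w)+\partial_1\partial_2\varrho .
\]
Its moments of order at most one vanish. By \eqref{curldiv}, $\int|x|^2g\,dx=4\partial_t\int\psi\,dx=0$. Two moments remain:
\[
m_1(t)=-\int x_1x_2\,g\,dx,\qquad m_2(t)=-\frac12\int(x_1^2-x_2^2)\,g\,dx .
\]
By \eqref{gZ} and Lemma \ref{lem:Z}(3), $|m_i|\leq Ch^{1/2}$. Each $m_i$ is a linear combination of $\int\varrho\,dx$ and the entries of $\int(v\otimes w+w\otimes v+w\otimes w)\,dx$. By \eqref{cell1}, $\n{w}_{L^2_x}+\n{\partial_tw}_{L^2_x}\leq Ch^{-8}$, and so $|\partial_tm_i|\leq Ch^{-16}$.

Let $\phi_i$ be given by Lemma \ref{lem:seed} for $m_i$, with $\kappa=h^{1/4}$ and $\rho=h^9$. Put $g_i=\Delta\partial_t\phi_i+\cE(\phi_i)$. This function is doubly odd, $\int x_1x_2\,g_i\,dx=m_i$, and
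\[
|g_i|\leq Ch^{-17}\rho^{-2}+Ch^{1/4}\rho^{-4}\leq Ch^{1/4}\rho^{-4}.
\]
By Lemma \ref{lem:Z}(1), $\n{g_i}_Z\leq Ch^{1/4}\log(1/h)$.

Fix two distinct points $y_1,y_2$ outside a closed ball that contains the spatial supports of $v$, $\varrho$ and $\psi$ for all small $h$. Let $Q$ be the rotation by $\pi/4$, so that $(Qx)_1(Qx)_2=(x_1^2-x_2^2)/2$. Define
\[
\widetilde\psi(t,x)=\psi(t,x)+\phi_1(t,x-y_1)+\phi_2(t,Q(x-y_2)).
\]
The two new terms interact with nothing else. Hence the divergence-free field $f=\cN_v(\nabla^\perp\widetilde\psi)+\PP\div R$ satisfies
\[
\curl f=g(t,x)+g_1(t,x-y_1)+g_2(t,Q(x-y_2)).
\]
The moments of $g_1,g_2$ of order at most one vanish, so their second moments are unchanged by translation. By the choice of $m_1$ and $m_2$, all moments of $\curl f$ of order at most two vanish. Lemma \ref{lem:Z}(3) now gives
\[
\n{f}_{F_{1,1}}\leq Ch^{1/4}\log(1/h).
\]
Finally, $\widetilde\psi\in C_c^\infty(I\times\R^2)$ and $|\widetilde\psi|\leq Ch^{1/4}$. Taking $h$ small completes the proof.\qed

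\appendix

\section{Proof of Proposition \ref{prop:stab}}\label{app:stab}

Put $\cD g(t)=\int_0^te^{(t-t')\Delta}\PP g(t')\,dt'$, so that mild solutions satisfy
\begin{equation}\label{mild}
u=\cD f-\cD\div(u\otimes u).
\end{equation}
The standard bound $\n{\Delta_je^{t\Delta}\PP g}_{L^p}\leq Ce^{-c4^jt}\n{\Delta_jg}_{L^p}$ \cite[Chapter 2]{BCD} shows that $\cD$ maps $\tL\dB_{p,q}^{\sigma-2}$ boundedly to $\tL\dB_{p,q}^\sigma$. For $t>T$ we have $\int_0^T4^je^{-c4^j(t-t')}dt'\leq CT/(t-T)$, uniformly in $j$. Splitting the integral at $T$, we get
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\n{\cD g(t)}_{\dB_{p,\infty}^\sigma}\leq C\limsup_{t\to\infty}\n{g(t)}_{\dB_{p,\infty}^{\sigma-2}}
\end{equation}
for all $g\in L^\infty\dB_{p,\infty}^{\sigma-2}$. By dominated convergence, an element of $\tL\dB_{p,q}^\sigma$ that decays in $\dB_{p,\infty}^\sigma$ also decays in $\dB_{p,q}^\sigma$.

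In case (S), multiplication is bounded from $\dB_{p,q}^{n/p-1}\times\dB_{p,q}^{n/p-1}$ to $\dB_{p,q}^{n/p-2}$ for every $q$, and likewise in the Chemin--Lerner spaces \cite[Chapter 2]{BCD}. The contraction principle gives a unique small solution of \eqref{mild} in $\tL\dB_{p,q}^{n/p-1}$, with the stated bound. Suppose that $f$ decays, and let $\ell=\limsup_{t\to\infty}\n{u(t)}_{\dB_{p,\infty}^{n/p-1}}$. By \eqref{limsup}, $\ell\leq C\ell^2$. Since $\ell$ is small, $\ell=0$, and hence $u$ decays in $\dB_{p,q}^{n/p-1}$.

In case (E), $\dB_{n,q}^0\hookrightarrow L^n$, so $\dB_{n,q}^0\hookrightarrow X$. Thus $\cD f$ is small in $L^\infty X$, and it decays in $X$ if $f$ decays. Fix $n/2<m<n$. We use the embeddings
\[
L^{n,\infty}\cdot L^{n,\infty}\subset L^{n/2,\infty}\hookrightarrow\dB_{m,\infty}^{n/m-2},\qquad \dB_{m,\infty}^{n/m-1}\hookrightarrow X,
\]
which follow from H\"older's and Bernstein's inequalities and real interpolation. They show that $(u,v)\mapsto\cD\div(u\otimes v)$ is bounded on $L^\infty X$, so the contraction principle applies. If $f$ decays, then \eqref{limsup} gives $\ell\leq C\ell^2$ for $\ell=\limsup_{t\to\infty}\n{u(t)}_X$, and again $\ell=0$.

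Finally, let $u$ be a regular flow with a small force. Let $y(T)$ be its norm on $(0,T)$ in the space used for the contraction. Then $y$ is continuous, vanishes near $T=0$, and satisfies $y\leq C\n{f}_{F_{p,q}}+Cy^2$. Hence $y$ stays small, and $u$ is the small solution.\qed

\section{Prescribed trajectories}\label{app:track}

\begin{proof}[Proof of Theorem \ref{thm:track}]
By Theorems \ref{thm:nD} and \ref{thm:2D}, every triple in (F) is absorbing.

We first note that $\Delta C_{c,\sigma}^\infty$ is dense in $\mathcal X$. Any $z\in C_{c,\sigma}^\infty$ equals $\div A_*$, where $A_*=\nabla^-\Delta^{-1}z$ is skew, continuous and vanishes at infinity. The space $\Delta C_c^\infty$ is dense in $C_0(\R^n)$, because a finite measure that annihilates it is an integrable harmonic function, hence zero. So $A_*$ is a uniform limit of fields $\Delta A$ with $A\in C_c^\infty$ skew. By \eqref{divA}, $z$ is the limit in $\dB_{\infty,\infty}^{-1}$ of the fields $\Delta\div A$.

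Using a locally finite partition of unity $\{\vartheta_i\}$ in time, we can therefore find $z_i\in C_{c,\sigma}^\infty$ such that $z=\sum_i\vartheta_i(t)z_i$ vanishes near $t=0$ and $v_0=\Delta z$ satisfies
\[
\n{v_0(t)-v(t)}_{\dB_{\infty,\infty}^{-1}}\leq\omega(t)/2\qquad(t\geq0).
\]
The field $v_0$ is a regular flow, and $\cN(v_0)=\PP\div R$ with $R=\nabla^+(\partial_tz-v_0)+v_0\otimes v_0$.

Choose $\zeta_k\in C_c^\infty((k-1,k+1))$, $k\geq0$, with $\sum_k\zeta_k=1$ on $[0,\infty)$, and put $I_k=(k-1,k+1)\cap(0,\infty)$. Then $\zeta_kR\in C_c^\infty(I_k\times\R^n)$. Given $v_k$, the absorbing property and \eqref{divA} provide a divergence-free $w_k\in C_c^\infty(I_k\times\R^n)$ such that $f_k=\cN_{v_k}(w_k)+\PP\div(\zeta_kR)$ satisfies
\[
\n{f_k}_{F_{p,q}}+\sup_t\n{w_k(t)}_{\dB_{\infty,\infty}^{-1}}\leq2^{-k-2}\omega(k+1).
\]
Put $v_{k+1}=v_k+w_k$. The sum $u=v_0+\sum_kw_k$ is locally finite in time, so $u$ is a regular flow, and $\cN(u)=\sum_kf_k$ by \eqref{add}. Only the indices with $k+1>t$ contribute on $[t,\infty)$, and for them $\omega(k+1)\leq\omega(t)$. Summing over $k$ gives \eqref{force} and the bound on $u-v$.
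\end{proof}

\end{document}
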